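\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bidim}{\mathsf{bidim}}
\newcommand{\idpr}{\mathsf{idpr}}
\newcommand{\idpl}{\mathsf{idpl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ident}{/\!\!/}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Excluding Pinched Surfaces with Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
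\maketitle

\begin{abstract}
\noindent
Morelle, Protopapas, Thilikos, and Wiederrecht proved that a graph excluding a minor embeddable in the pinched sphere has a tree decomposition whose torsos become projective after identifications within a set of bounded bidimensionality. Their bound is exponential. They asked whether it can be made polynomial, and they proposed extending the theorem to other pseudosurfaces. We do both.

For every non-planar graph $H$, every $H$-minor-free graph has a tree decomposition in which each torso, after contractions within a set of bidimensionality $|H|^{O(1)}$, is a minor of a graph on a pseudosurface that carries no graph with an $H$-minor. For every pseudosurface $\Pi$ with at most one pinch point, other than the sphere, we deduce an explicit parameter that is unbounded on the graphs of $\Pi$ and polynomially bounded once one of them is excluded. The polynomial does not depend on $\Pi$.
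\end{abstract}

\noindent\textbf{Keywords:} Graph minors, Pseudosurfaces, Edge-apex graphs, Bidimensionality, Vertex identifications, Polynomial bounds.

\section{Introduction}

A \emph{graph parameter} $\p$ assigns a non-negative integer to every graph. Its \emph{clique-sum extension} $\p^\star(G)$ is the least $k$ such that $G$ has a tree decomposition with $\p(G_t)\le k$ for all torsos $G_t$. The Grid Theorem \cite{GM5} and the Graph Minor Structure Theorem (GMST) \cite{GM16} both bound parameters of this form. The first does so when a planar graph is excluded as a minor, and the second when an arbitrary graph is excluded.

\subsection{Excluding a graph from a given class}

Between these two theorems lies the following problem, formulated in \cite{MPTW}. Given a minor-closed class $\Hcal$, find a parameter $\p$ such that
\begin{itemize}
\item[(A)] for each $H\in\Hcal$, $\p^\star$ is bounded on the $H$-minor-free graphs, and
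\item[(B)] $\p^\star$ is unbounded on $\Hcal$.
\end{itemize}

\paragraph{Bidimensionality.}
For $X\subseteq V(G)$, let $\bidim(G,X)$ be the largest $k$ such that $G$ has a minor model of the $(k\times k)$-grid in which every branch set meets $X$. Thilikos and Wiederrecht \cite{TW1,TW2} introduced this notion. They solved the problem for the graphs embeddable in a given surface, using parameters that allow the deletion of a set of small bidimensionality.

\paragraph{The pinched sphere.}
Let $\Mcal(G,X)$ be the set of graphs that arise from $G$ by identifications among the vertices of $X$. Let $\idpr(G)$ be the least value of $\bidim(G,X)$ such that $\Mcal(G,X)$ contains a projective graph, and define $\idpl(G)$ in the same way with planar graphs. Morelle, Protopapas, Thilikos, and Wiederrecht \cite{MPTW} showed that $\idpr$ satisfies (A) and (B) for the graphs embeddable in the pinched sphere $\mathbb S_0^\circ$. These are the minors of edge-apex graphs. Their bound is $2^{O(k\log k)}$ when the excluded graph is the long-jump grid of order $k$, which has $O(k^2)$ vertices. They ask for a polynomial bound. They also propose an extension to other pseudosurfaces, in particular to those for which embeddability is minor-closed.

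\subsection{Main results}

\paragraph{Pseudosurfaces.}
Surfaces are compact, connected, and without boundary, and $\eg$ denotes Euler genus. A \emph{pseudosurface} $\Pi=(\Sigma,\Pcal)$ is given by a surface $\Sigma$, its \emph{base}, and a finite family $\Pcal$ of disjoint finite subsets of $\Sigma$ of size at least two. Each $P\in\Pcal$ is identified to one \emph{pinch point}, and the points of $P$ are its \emph{feet}. We write $\Gcal_\Pi$ for the class of minors of graphs embeddable in $\Pi$.

Let $G/X$ be obtained by contracting each component of $G[X]$ to a vertex, so that $G/X\in\Mcal(G,X)$. Our first theorem places no restriction on the excluded graph.

\begin{theorem}\label{thm:main}
There is a polynomial $f$ such that, for $h\ge5$, every $K_h$-minor-free graph $G$ has a tree decomposition of adhesion at most $f(h)$ with the following property. For each torso $G_t$ there are a set $X\subseteq V(G_t)$ and a pseudosurface $\Pi=(\Sigma,\Pcal)$ such that
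\begin{itemize}
\item[(i)] $\bidim(G_t,X)\le f(h)$ and $G_t/X\in\Gcal_\Pi$,
\item[(ii)] $\eg(\Sigma)\le f(h)$ and $|\Pcal|\le f(h)$, and
\item[(iii)] every non-planar graph in $\Gcal_\Pi$ with at most $h$ vertices is a minor of $G$.
\end{itemize}
\end{theorem}

In particular, if $G$ excludes a non-planar graph $H$ on $h$ vertices, then $H\notin\Gcal_\Pi$. The number of feet is not bounded. A pinch point with many feet plays the role of an apex vertex.

\paragraph{One pinch point.}
By a theorem of Knor \cite{Knor}, the pseudosurfaces as above for which embeddability is minor-closed are those with at most one pinch point. We solve the problem for all of them. Put
\[
\eg(\Pi)=\eg(\Sigma)+2\sum_{P\in\Pcal}(|P|-1).
\]
Say that a surface \emph{contains} $\Sigma$ if it is the connected sum of $\Sigma$ and some surface. Let $\id_\Pi(G)$ be the least $k$ for which some $X\subseteq V(G)$ with $\bidim(G,X)\le k$ satisfies one of the following:
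\begin{itemize}
\item[(a)] some graph in $\Mcal(G,X)$ has Euler genus less than $\eg(\Pi)$;
\item[(b)] $G-X$ embeds in a surface of Euler genus at most $k$ that does not contain $\Sigma$.
\end{itemize}

\begin{theorem}[Upper bound]\label{thm:upper}
There is a polynomial $g$ with the following property. Let $\Pi$ be a pseudosurface with at most one pinch point, other than the sphere, and let $H\in\Gcal_\Pi$. Then every $H$-minor-free graph $G$ satisfies $\id_\Pi^\star(G)\le g(|H|)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every such $\Pi$, the parameter $\id_\Pi^\star$ is unbounded on $\Gcal_\Pi$.
\end{theorem}

If $\Pi$ arises from $\Sigma$ by identifying two points, then (a) asks for Euler genus at most $\eg(\Sigma)+1$. It was expected in \cite{MPTW} that apices cannot be avoided in higher genus. Theorem~\ref{thm:upper} confines all deletions to torsos whose surface does not contain $\Sigma$. For the pinched sphere there is no such surface, and $\id_\Pi=\idpr$. So both upper bounds of \cite{MPTW} become polynomial.

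\begin{corollary}\label{cor:sphere}
Let $H$ be embeddable in the pinched sphere and let $G$ be $H$-minor-free. Then $\idpr^\star(G)\le g(|H|)$. If $G$ also excludes a projective graph $H'$, then $\idpl^\star(G)\le g(|H|+|H'|)$. In both cases the identifications can be taken to be edge contractions in the torsos.
\end{corollary}

\subsection{Overview of the proof}

The authors of \cite{MPTW} suggest redoing their splitting of vortices with the methods of Gorsky, Seweryn, and Wiederrecht \cite{GSW}. We take another route and use only the statement of the polynomial GMST of \cite{GSW}.

We start from a near embedding and cut its surface along short essential curves. We then cover the vortices and the cuts by a few disk-like \emph{zones} that are far apart. We grow the zones until every apex either has no neighbour in the surface outside the zones, or has many neighbours there that are far apart. The surface, the connections between the zones, and the apices of the second kind define $\Pi$. A routing lemma shows that the small graphs of $\Gcal_\Pi$ are minors of $G$. The bounds stay polynomial because the meaning of ``far apart'' is fixed in advance, and every step costs only an additive term.

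Several ideas come from earlier work. Zones and our disk systems are variants of the zones and respectful tangles of Robertson and Seymour \cite{GM11,GM12}. The two kinds of apices appear in \cite{GM17,DT}, and with polynomial bounds for an excluded apex graph in \cite{GPW}. Cutting a near embedding to raise its representativity is used in \cite{DKMW}. Routing theorems of the kind we need were proved without explicit bounds in \cite{GM7,GM12}, and an unrooted polynomial version is in \cite{GSW}. Our proof combines a minimal cut graph, in the spirit of \cite{GM7}, with the untangling of curves, as in \cite{GHR,MSTW}. The passage from local to global adapts the recursion of \cite{GM10}.

Section~\ref{sec:tri} contains the tools on surfaces. Sections~\ref{sec:local} and~\ref{sec:global} prove the upper bounds, and Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}

\paragraph{Graphs and torsos.}
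Graphs are finite and simple unless stated otherwise. We write $N(S)$ for the set of neighbours of $S$ outside $S$. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags. The \emph{torso} $G_t$ is the subgraph induced by the bag at $t$, with each adhesion set at $t$ made a clique.

For $\beta\subseteq V(G)$, let $G\langle\beta\rangle$ be $G[\beta]$ with the neighbourhood of each component of $G-\beta$ made a clique. A connected set of $G$ meets $\beta$ in a set that is empty or connected in $G\langle\beta\rangle$.

\begin{lemma}\label{lem:delete}
For $X,U\subseteq V(G)$ we have $\bidim(G,X\cup U)<(|U|+1)(\bidim(G-U,X\setminus U)+1)$.
\end{lemma}

\begin{proof}
A grid of side $(|U|+1)k$ has $|U|+1$ disjoint subgrids of side $k$. In any model, one of them avoids $U$.
\end{proof}

\paragraph{Fat models.}
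We use the fat minors of \cite{GP}. A \emph{$\phi$-fat model} of $L$ in $G$ consists of non-empty connected sets $B_x\subseteq V(G)$, for $x\in V(L)\cup E(L)$. We require that $B_v\cap B_e\neq\emptyset$ when $v$ is an end of $e$, and that all other pairs of these sets are at distance more than $\phi$. A vertex $z$ of $L$ is \emph{rooted at} a set $\Delta$ if $\Delta\subseteq B_z$ and every $B_x$ with $x\ne z$ is at distance more than $\phi$ from $\Delta$. A $0$-fat model yields an ordinary minor model in which the branch set of $v$ contains $B_v$.

\paragraph{Graphs on pseudosurfaces.}
If $L$ is embedded in $\Sigma$ and every foot is a vertex of $L$, then $L\ident\Pcal$ denotes the graph obtained by identifying each $P\in\Pcal$.

\begin{lemma}\label{lem:feet}
Let $\Pi=(\Sigma,\Pcal)$ and let $H\in\Gcal_\Pi$ have at most $h$ vertices. Then $H$ is a minor of some $L\ident\Pcal$, where $L$ has at most $h$ vertices besides the feet, at most $h^2+|\Pcal|$ edges, and at most $h$ non-isolated feet in each $P\in\Pcal$. The identification creates no loops or parallel edges.
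\end{lemma}

\begin{proof}
Take a graph embedded in $\Pi$ that has an $H$-minor and a vertex at every pinch point, with as few vertices and edges as possible. Every vertex outside the model is an isolated pinch point. The branch sets are trees, and the other edges correspond to the edges of $H$. Both ends of each tree edge are pinch points, since otherwise the edge could be contracted in $\Pi$. Each leaf of a non-trivial tree is incident with an edge representing an edge of $H$, so all degrees are less than $h$. Lift this graph to $\Sigma$.
\end{proof}

\paragraph{Near embeddings.}
A graph $F$ is \emph{$\gamma$-near embeddable} if there is a set $A$ of at most $\gamma$ \emph{apices} such that $F-A=F^0\cup F^1\cup\dots\cup F^b$, where $b\le\gamma$ and the following hold.
\begin{itemize}
\item $F^0$ is embedded in a surface of Euler genus at most $\gamma$.
\item The \emph{vortices} $F^1,\dots,F^b$ are disjoint and are assigned disjoint closed disks, whose interiors avoid $F^0$.
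\item Let $x_1,\dots,x_n$ be the common vertices of a vortex and $F^0$. They lie in this order on the boundary of its disk, and the vortex has a path decomposition into $n$ bags of size at most $\gamma$ whose $i$th bag contains $x_i$.
\end{itemize}
This property is preserved by deleting edges. Our upper bounds use the following three results.

\begin{proposition}[\cite{GSW}]\label{prop:gmst}
There is a polynomial $\gamma$ such that every $K_h$-minor-free graph has a tree decomposition of adhesion at most $\gamma(h)$ whose torsos are $\gamma(h)$-near embeddable.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2]{MSTW}}]\label{prop:untangle}
Consider two systems of at most $n$ arcs on a compact surface with boundary. Suppose that each arc meets the boundary exactly in its ends, and that the arcs within each system are disjoint. Then some homeomorphism fixing the boundary pointwise maps the second system to one that crosses the first $O(n^4)$ times. The implied constant is absolute.
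\end{proposition}

\begin{proposition}[\cite{DMW}]\label{prop:radius}
A connected graph of Euler genus $g$ and radius $\rho$ has treewidth less than $(2g+3)(\rho+1)$.
\end{proposition}

\section{Finding a rooted model in a triangulation}\label{sec:tri}

\subsection{Routing along a cut graph}

A \emph{loose triangulation} of $\Sigma$ is a cellularly embedded multigraph whose facial walks have length at most three. Loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:route}
There is a polynomial $\lambda$ with the following property. Let $K$ be a loose triangulation of $\Sigma$, let $L$ be embeddable in $\Sigma$, and let $n\ge\eg(\Sigma)+|V(L)|+|E(L)|+\phi$. Let $Z\subseteq V(K)\cap V(L)$, with $|Z|\ge2$ if $\Sigma$ is the sphere. Suppose that
\begin{itemize}
\item[(i)] the vertices of $Z$ are at pairwise distance more than $\lambda(n)$ in $K$, and
\item[(ii)] every cycle of $K$ of length at most $\lambda(n)$ bounds a disk whose interior avoids $Z$.
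\end{itemize}
Then $K$ has a $\phi$-fat model of $L$ in which each $z\in Z$ is rooted at $\{z\}$.
\end{lemma}

\begin{proof}
For a large absolute constant $c$, put
\[
\mu=3n+3,\quad \nu=cn^4,\quad J=(\nu+1)(n+1),\quad \Lambda=4\mu J,\quad \lambda=\mu(\nu+1)\Lambda.
\]

\step{Step 1: A shortest cut graph.}
Let $\Gamma$ be a subgraph of $K$ that contains $Z$ and whose complement in $\Sigma$ is an open disk, with as few edges as possible. It is connected, its leaves lie in $Z$, and it contains a cycle or two vertices of $Z$. Its \emph{corners} are the vertices in $Z$ and those of degree other than two. If there are none, we declare one vertex to be a corner. The corners divide $\Gamma$ into \emph{branches}, and by Euler's formula there are at most $3n$ of them.

Cutting along $\Gamma$ gives a triangulated closed disk $\Omega$. A \emph{chord} is a path in $\Omega$ that meets $\partial\Omega$ exactly in its two ends.

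\begin{claim}\label{cl:chord}
The ends of a chord of length $j\le2J$ are at distance at most $\mu j$ along $\partial\Omega$.
\end{claim}

\begin{proof}[Proof of the claim]
Adding the chord to $\Gamma$ gives a graph $\Gamma'$ with two faces. Let $E'$ be the set of edges incident with both faces. The ends of the chord divide the branches into at most $3n+2$ parts, and each part lies inside or outside $E'$. Removing from $\Gamma'$ the interior of a part inside $E'$ leaves a single disk as the complement. By minimality, such a part has length at most $j$. Hence $|E'|\le\mu j\le\lambda$.

The set $E'$ is non-empty and all its degrees are even, so it contains a cycle $C$. Take the disk given by (ii). Each side of $C$ contains exactly one face of $\Gamma'$. So the part of $\Gamma'$ in the disk consists of $C$ with trees attached. These trees are trivial, since all leaves of $\Gamma'$ lie in $Z$. Thus $C$ is a whole facial walk of $\Gamma'$, and the claim follows.
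\end{proof}

The branches of length less than $(\nu+1)\Lambda$ have total length less than $\lambda$. No cycle of $\Gamma$ bounds a disk. So, by (i) and (ii), these branches form a forest with at most one vertex of $Z$ in each tree. Contract them. The claim remains true, and a model in the contracted graph pulls back to $K$. We may therefore assume that all branches have length at least $(\nu+1)\Lambda$.

By splitting paths into chords and boundary edges, we obtain the following for $j\le2J$.
\begin{itemize}
\item[$(*)$] Boundary vertices at distance $j$ in $\Omega$ are at distance at most $\mu j$ along $\partial\Omega$. Vertices of $\Gamma$ at distance $j$ in $K$ are at distance at most $\mu j$ in $\Gamma$.
\end{itemize}

\step{Step 2: Drawing $L$.}
Subdivide each edge of $L$ twice. Embed the result in $\Sigma$ so that each $z\in Z$ is at its position in $K$, the other vertices are inner points of branches, and no edge passes through a corner. Remove small disks around all these vertices and corners, and apply Proposition~\ref{prop:untangle}. We obtain such an embedding that meets $\Gamma$ in at most $\nu$ points and is divided by them into at most $\nu$ \emph{arcs}.

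Call these points and the corners \emph{stations}. Slide the points along the branches by a homeomorphism of $\Sigma$, so that the stations become vertices and consecutive stations on a branch are at distance at least $\Lambda$.

\step{Step 3: Routing the arcs.}
Choose a vertex $o\in\partial\Omega$ whose distance along $\partial\Omega$ from all copies of stations is at least $\Lambda/2$. Each arc $c_i$ lifts to $\Omega$. Let $I_i$ be the path of $\partial\Omega-o$ between its ends. If two arcs have no common end, then their paths are nested or disjoint. Number the arcs so that $I_i\subsetneq I_j$ implies $i<j$, and put $d_i=i(\phi+1)$. Then $d_i+\phi\le J$.

By $(*)$, the distance from $o$ to $I_i$ in $\Omega$ exceeds $J$. So the vertices at distance exactly $d_i$ from $I_i$ separate $I_i$ from $o$. Since $\Omega$ is triangulated, they contain a path $P_i$ that joins the two components of $\partial\Omega-I_i-o$. By $(*)$, we can extend $P_i$ to the two ends of $I_i$ by boundary paths of length at most $\mu d_i$. Let $R_i$ be the resulting connected set.

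A boundary vertex within distance $\phi$ of $P_i$ lies outside $I_i$ and within distance $J$ of $I_i$. Hence, by $(*)$, every boundary vertex within distance $\phi$ of $R_i$ is within distance $\mu J$ of an end of $I_i$ along $\partial\Omega$.

Let $c_i$ and $c_j$ have no common end, and suppose that a path $Q$ of $K$ of length at most $\phi$ joins the images of $R_i$ and $R_j$.
\begin{itemize}
\item If $Q$ meets $\Gamma$, consider its first and last vertices on $\Gamma$. By the previous paragraph and $(*)$, an end of $c_i$ and an end of $c_j$ are at distance at most $3\mu J<\Lambda$ in $\Gamma$. This is impossible.
\item Otherwise $Q$ lifts to a path from $P_i$ to $P_j$. If $I_i\subseteq I_j$, this gives $d_j\le d_i+\phi$, which is false, and the case $I_j\subseteq I_i$ is symmetric. If $I_i$ and $I_j$ are disjoint, they are at distance at most $2J$ in $\Omega$, and so at most $2\mu J<\Lambda$ along $\partial\Omega$. This is again impossible.
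\end{itemize}
The argument of the first case also shows that each station is at distance more than $\phi$ from the other stations, and from the image of $R_i$ unless it is an end of $c_i$.

For $v\in V(L)$, let $B_v$ consist of the station $v$ and the images of the sets $R_i$ of the arcs that end at $v$. For $e\in E(L)$, let $B_e$ be the union of the images for the remaining arcs of $e$. Each edge has at least three arcs, so this is the required model.
\end{proof}

\subsection{Zones}

In the rest of this section, $K$ is a simplicial triangulation of $\Sigma$ with a \emph{disk system of order $w$}. This is a choice of a closed disk $D(C)$ bounded by $C$, for every cycle $C$ of length at most $w$, such that no $w+1$ or fewer of these disks together contain $V(K)$. For such cycles,
\begin{equation}\label{eq:nest}
C'\subseteq D(C)\quad\text{implies}\quad D(C')\subseteq D(C),
\end{equation}
since otherwise the two disks would cover $\Sigma$.

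The \emph{hull} $\overline Y$ of $Y\subseteq V(K)$ is the union of $K[Y]$ and the disks $D(C)$ of the cycles of $K[Y]$ of length at most $w$. It is monotone in $Y$. Its components are the \emph{zones} of $Y$, and $m(Y)$ is their number. We also view hulls and zones as vertex sets.

We say that $Y$ has \emph{span} at most $r$ if it is the union of at most $r$ balls of radius at most $r$. Adding $j$ vertices, or adding all vertices within distance $j$, raises the span by at most $j$.

\begin{lemma}\label{lem:hull}
Let $Y$ have span at most $r$, where $6r^2\le w$. Then $\overline Y$ is the union of a forest $T\subseteq K[Y]$, whose trees have diameter less than $w$, and of some disks $D(C)$, called \emph{cells}. The interiors of the cells are disjoint and avoid $T$. Each cell is bounded by a path of $T$ and one further edge. Moreover:
\begin{itemize}
\item $\overline Y$ contains every edge and every face whose vertices it contains;
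\item each zone $\Delta$ is the hull of one component of $K[Y]$;
\item each zone $\Delta$ has a regular neighbourhood that is a disk, and $N(\Delta)$ is non-empty and connected.
\end{itemize}
\end{lemma}

\begin{proof}
The components of $K[Y]$ have diameter less than $3r^2$. Let $T_0$ be a breadth-first spanning forest of $K[Y]$. The fundamental cycle $C_e$ of each other edge $e$ has length at most $w$. Put $D_e=D(C_e)$.

A cycle $C$ of $K[Y]$ of length at most $w$ is the sum modulo $2$ of at most $w$ cycles $C_e$. View $D(C)$ and the corresponding disks $D_e$ as sets of faces. Their sum has empty boundary, so it is empty or all of $\Sigma$. The second case is excluded. Hence $D(C)\subseteq\bigcup_eD_e$, and $\overline Y=T_0\cup\bigcup_eD_e$.

For $e\ne e'$, the set $C_{e'}\setminus C_e$ is connected, so it lies on one side of $C_e$. By \eqref{eq:nest}, the disks $D_e$ and $D_{e'}$ are nested or have disjoint interiors. Let the cells be the maximal disks $D_e$, and let $T$ be the part of $T_0$ outside their interiors. A path of $T_0$ cannot enter and then leave the interior of $D_e$, because the path of $T_0$ between two vertices of $C_e$ lies on $C_e$. So each tree of $T_0$ contains at most one tree of $T$.

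Thus a zone consists of one tree of $T$ and the cells attached to it. It is the hull of the component of $K[Y]$ containing this tree. It collapses onto the tree through the edges $e$, so its regular neighbourhood is a disk.

Consider an edge or a face with all its vertices in $\overline Y$. If one of them is interior to a cell, it lies in that cell. Otherwise all of them are in $Y$. An edge then lies in $K[Y]$. A face is then the disk assigned to its boundary, since the other side contains $V(K)$.

Finally, follow the boundary of a regular neighbourhood of $\Delta$. It crosses all the edges that leave $\Delta$, and consecutive ones have equal or adjacent outer ends. So $N(\Delta)$ is connected.
\end{proof}

We call $Y$ \emph{$\ell$-stable} if $m(Y\cup U)\ge m(Y)$ for every set $U$ of at most $\ell$ vertices. This is our way of saying that the zones are far apart.

\begin{lemma}\label{lem:zones}
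Let $L$, $\phi$, and $n$ be as in Lemma~\ref{lem:route}, and let $\ell\ge(n+1)\lambda(n)$. Let $Y$ be $\ell$-stable and of span at most $r$, where $6(r+\ell)^2\le w$. Let $\Delta_1,\dots,\Delta_m$ be its zones, with $m\ge2$ if $\Sigma$ is the sphere. For any distinct $z_1,\dots,z_m\in V(L)$, there is a $\phi$-fat model of $L$ in $K$ in which each $z_i$ is rooted at $\Delta_i$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(n)$. For each $i$, choose if possible a cycle $C_i$ of length at most $\lambda$ with $\Delta_i\subseteq D(C_i)$, such that $D(C_i)$ is maximal. Let $Y'$ be $Y$ together with the vertices of these cycles. Each zone of $Y'$ contains a zone of $Y$, and by stability exactly one. Let $\Delta_i'\supseteq\Delta_i$ be the zones of $Y'$. For the same reason, the following holds.
\begin{itemize}
\item[$(\dagger)$] If $U$ is a connected set of at most $\lambda$ vertices that touches $Y'$, then each zone of $Y'\cup U$ contains exactly one $\Delta_i'$.
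\end{itemize}

Collapse each $\Delta_i'$ to a vertex $z_i$. By Lemma~\ref{lem:hull}, this gives a loopless loose triangulation $K^*$ of $\Sigma$. We check the hypotheses of Lemma~\ref{lem:route} for $Z=\{z_1,\dots,z_m\}$. Every edge that leaves $\Delta_i'$ starts in $Y'$, so (i) follows from $(\dagger)$.

Let $C$ be a cycle of $K^*$ of length at most $\lambda$. If it avoids $Z$, it is a cycle of $K$. Then $D(C)$ contains no $\Delta_i'$, by the choice of the cycles $C_i$. Otherwise $C$ contains exactly one vertex $z_i$ of $Z$. Apply $(\dagger)$ to $U=V(C)\setminus\{z_i\}$. The zone containing $U$ has a disk neighbourhood that avoids all $\Delta_j'$ with $j\ne i$. After the collapse, this is a disk that contains $C$ and no vertex of $Z$ except $z_i$. This proves (ii).

Now apply Lemma~\ref{lem:route} to $K^*$ and take preimages in $K$.
\end{proof}

\subsection{Clustering the neighbours of the apices}

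\begin{lemma}\label{lem:grow}
Let $Y$ have span at most $r$, put $r'=r+(m(Y)+1)\ell$, and assume $6r'^2\le w$. There is a set $Y^+\supseteq Y$ of span at most $r'$, with $m(Y^+)\le m(Y)$, such that the following holds. If $|U|\le\ell$, then every zone of $Y\cup U$ that meets $Y$ is contained in $\overline{Y^+}$.
\end{lemma}

\begin{proof}
For each zone $\Delta_i$ of $Y$, choose if possible a cycle $C_i$ of length at most $\ell$ with $\Delta_i\subseteq D(C_i)$, such that $D(C_i)$ is maximal. Let $Y^+$ consist of the vertices within distance $\ell$ of $Y$ or of some $C_i$. Each zone of $Y^+$ contains a zone of $Y$, so $m(Y^+)\le m(Y)$.

A zone of $Y\cup U$ that meets $Y$ contains some $\Delta_i$ and is the hull of a component $Q$ of $K[Y\cup U]$. If $Q$ meets $Y$ or one of the chosen cycles, then $Q\subseteq Y^+$ and we are done.

Otherwise $Q\subseteq U$. The component of $K[Y]$ whose hull is $\Delta_i$ avoids $Q$, so it lies inside $D(C)$ for a cycle $C$ of $Q$. By \eqref{eq:nest}, $\Delta_i\subseteq D(C)$, and therefore $C_i$ exists. The disks $D(C)$ and $D(C_i)$ intersect and have disjoint boundaries, so they are nested. By maximality, $D(C)\subseteq D(C_i)$. Since $Q$ avoids $C_i$, it lies in $D(C_i)$. By \eqref{eq:nest}, so does its hull.
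\end{proof}

\begin{lemma}\label{lem:cluster}
For positive integers $q,h,\ell$, put
\[
m^*=q+hq(q+1),\qquad r=q+(q+1)(2m^*+3)(\ell+hq),
\]
and assume $6r^2\le w$. Let $Y_0$ have span at most $q$, and let $N_a\subseteq V(K)$ for $a\in A$, where $|A|\le q$. Then there are $Y\supseteq Y_0$, $A^+\subseteq A$, and disjoint $h$-element sets $W_a\subseteq N_a$ for $a\in A^+$, with union $W$, such that
\begin{itemize}
\item $N_a\subseteq\overline Y$ for all $a\in A\setminus A^+$;
\item the zones of $Y\cup W$ are the zones of $Y$ and $|W|$ further zones, the single vertices of $W$;
\item $Y\cup W$ is $\ell$-stable and has at most $m^*$ zones, and both $Y$ and $Y\cup W$ have span at most $r$.
\end{itemize}
\end{lemma}

It is important that $m^*$ does not depend on $\ell$.

\begin{proof}
Put $\ell'=\ell+hq$. We start with $Y=Y_0$ and $A^+=A$ and work in rounds.

A round begins by making $Y$ $\ell'$-stable: as long as it is not, we add at most $\ell'$ vertices that lower $m(Y)$. Next we set $W=\emptyset$ and try to add $h$ vertices from each $N_a$ with $a\in A^+$, one at a time. We maintain that $m(Y\cup W)=m(Y)+|W|$ and that $Y\cup W$ is $(\ell'-|W|)$-stable. A new vertex raises the number of zones only if it forms a zone by itself and leaves the other zones unchanged. So if we succeed, we stop.

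Otherwise we are stuck at some $a\in A^+$. Put $Y_1=Y\cup W$ and $j=\ell'-|W|$. Then $Y_1$ is $j$-stable, and each $y\in N_a$ lies in a set $U$ of size at most $j$ with $m(Y_1\cup U)\le m(Y_1)$. The zone of $Y_1\cup U$ that contains $y$ must meet $Y_1$. If it did not, removing its vertices from $U$ would remove exactly this zone, contrary to stability. Lemma~\ref{lem:grow}, applied with $\ell'$, therefore gives $N_a\subseteq\overline{Y_1^+}$. We replace $Y$ by $Y_1^+$, remove $a$ from $A^+$, and start a new round.

There are at most $q+1$ rounds, and each raises the number of zones by at most $hq$. So there are never more than $m^*$ zones. Consequently, each round raises the span of the sets considered by at most $(2m^*+3)\ell'$.
\end{proof}

\section{From zones to a local structure theorem}\label{sec:local}

Given $Z\subseteq V(G)$, we call a subgraph \emph{heavy} if it contains more than half of the vertices of $Z$.

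\begin{theorem}\label{thm:local}
There is a polynomial $\theta$ with the following property. Let $h\ge5$, let $G$ be $K_h$-minor-free, and let $Z\subseteq V(G)$ be such that $G-U$ has a heavy component whenever $|U|\le\theta(h)$. Then there are sets $X\subseteq\beta\subseteq V(G)$ and a pseudosurface $\Pi$ such that
\begin{itemize}
\item no component of $G-\beta$ is heavy, and each has at most $\theta(h)$ neighbours;
\item (i)--(iii) of Theorem~\ref{thm:main} hold with $G\langle\beta\rangle$ in place of $G_t$ and $\theta$ in place of $f$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma=\gamma(h)$ and $q=2\gamma+10$, and let $m^*$ be as in Lemma~\ref{lem:cluster}. Put $n=\gamma+h+h^2+2m^*+10$ and $\ell=(n+1)\lambda(n)$. Let $r$ be as in Lemma~\ref{lem:cluster}, and put
\[
w=6(r+\ell)^2,\qquad s=\gamma\bigl(1+\gamma w+w(w+1)\bigr).
\]
All these numbers are polynomial in $h$. We take $\theta(h)$ to be at least $s$ and at least the bound obtained in Step~6.

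\step{Step 1: An embedded graph.}
Take the decomposition of Proposition~\ref{prop:gmst}. Direct each tree edge towards the heavy component that remains when its adhesion set is deleted, and let $\beta_0$ be the bag of a sink. The components of $G-\beta_0$ are not heavy and have at most $\gamma$ neighbours each. The graph $F_0=G\langle\beta_0\rangle$ is a spanning subgraph of the torso, so it is $\gamma$-near embeddable. Let $A$ be its set of apices.

In the disk of each vortex, draw a cycle through its boundary vertices $x_1,x_2,\dots$, with two new vertices between consecutive ones. Let $G_0$ be the embedded part together with these cycles, and let $R$ be the set of vertices on the cycles.

We define a set $\tau(v)\subseteq V(G_0)$ for each $v\in\beta_0\setminus A$. If $v$ lies exactly in bags $i,\dots,j$ of a vortex, then $\tau(v)$ is the segment from $x_i$ to $x_j$ of its cycle. Otherwise $\tau(v)=\{v\}$. We have:
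\begin{itemize}
\item[(E1)] The sets $\tau(v)$ are connected, and each vertex lies in at most $\gamma$ of them. If $uv$ is an edge of $F_0-A$, then $\tau(u)$ and $\tau(v)$ touch.
\item[(E2)] Each $v\in V(G_0)\setminus R$ has $\tau(v)=\{v\}$ and has the same neighbours in $G_0$ as in $F_0-A$. All other sets $\tau(v)$ are contained in $R$.
\end{itemize}

For $U\subseteq V(G_0)$, put $\widehat U=A\cup\{v:\tau(v)\cap U\ne\emptyset\}$. If $|U|\le\gamma w+w(w+1)$, then $|\widehat U|\le s$, so $G-\widehat U$ has a heavy component. This component meets $\beta_0$ in a non-empty connected set of $F_0$. The sets $\tau(v)$ of its vertices therefore lie in one component of $G_0-U$, which we call $\eta(U)$. Note that $U\subseteq U'$ implies $\eta(U')\subseteq\eta(U)$.

\step{Step 2: Cutting the surface.}
We maintain a set $U_0$, a cellular embedding of $G_1=\eta(U_0)$ in a surface $\Sigma$, and a set of \emph{marked} faces. The boundaries of the marked faces cover
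\[
R_1=V(G_1)\cap\bigl(R\cup N_{G_0}(U_0)\bigr).
\]
Initially $U_0=\emptyset$, the surface is obtained by capping a regular neighbourhood of $G_1$ with disks, and we mark the faces inside the vortex cycles.

The graph $G_1$ is connected and has at least three vertices, since $\eta$ is still defined after two more deletions. We extend it to a simplicial triangulation $K$. In each face, with boundary walk $v_1\dots v_k$, add a cycle $u_1\dots u_k$, the edges $u_iv_i$ and $u_iv_{i+1}$, and a \emph{centre} adjacent to all the $u_i$.

For a cycle $C$ of $K$ of length at most $w$, put $U_C=U_0\cup(V(C)\cap V(G_1))$. Suppose that some such $C$ bounds no disk disjoint from $G_2=\eta(U_C)$. Since $G_2$ is a component of $G_1-V(C)$, the cycle $C$ and all vertices and edges of $G_1$ outside $G_2$ lie in one component $\Phi$ of $\Sigma\setminus G_2$. This component is not an open disk. If it has $j$ boundary circles, then replacing it by $j$ disks lowers the Euler genus by at least $\max\{1,2j-2\}\ge j$. We make this replacement, mark the $j$ new faces, replace $U_0$ by $U_C$, and repeat.

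After at most $\gamma$ repetitions there is no such cycle. Then $|U_0|\le\gamma w$, and at most $2\gamma$ faces are marked. For each cycle $C$ of length at most $w$, choose a disk $D(C)$ that it bounds and that avoids $\eta(U_C)$. Any $w+1$ of these disks avoid the non-empty graph $\eta(\bigcup U_C)$, where the union is over their boundaries. So we have a disk system of order $w$.

\step{Step 3: Defining the pseudosurface.}
Let $Y_0$ be the union of the balls of radius $10$ in $K$ around the centres of the marked faces. For $a\in A$, let $N_a=N_{F_0}(a)\cap V(G_1)$. Lemma~\ref{lem:cluster} gives $Y$, $A^+$, and $W=\bigcup W_a$. Let $\Delta_1,\dots,\Delta_m$ be the zones of $Y$. Every vertex outside $\overline Y$ is at distance more than $8$ from $R_1$. By stability, the zones of $Y\cup W$ are at pairwise distance more than $10$.

For $x\in V(G_1)$ let $\sigma(x)=\{x\}$. For any other vertex $x$ of $K$, let $\sigma(x)$ be the set of vertices of $G_1$ on the face that contains $x$. Extend $\sigma$ to sets by taking unions. It maps connected sets of $K$ to connected sets of $G_1$, and $\sigma(x)$ lies within distance $3$ of $x$.

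Put $Q_i=\sigma(N_K(\Delta_i))$. This set is connected in $G_1$ and avoids $R_1$, so it is connected in $F_0-A$. Let $\Delta_i^+$ consist of $\Delta_i$, $N_K(\Delta_i)$, and all vertices of $K$ in those closed faces of $G_1$ whose interior meets $N_K(\Delta_i)$. This set is connected and lies within distance $4$ of $\Delta_i$. Its vertices in $G_1$ are those of $\Delta_i\cup Q_i$. The sets $\Delta_i^+$ avoid $W$, and no two of them touch. Put
\[
S=V(G_1)\setminus\bigcup_i\Delta_i^+,\qquad X_0=\beta_0\setminus(S\cup A^+).
\]
By (E2), and since $N_a\subseteq\overline Y$ for $a\notin A^+$, we have:
\begin{itemize}
\item[(E3)] A vertex of $S$ has the same neighbours in $F_0-A^+$ as in $G_1$. Each of them lies in $S$ or in some $Q_i\setminus\Delta_i$.
\end{itemize}

Let $\bar G$ be obtained from $G_1$ by identifying each set $\Delta_i^+\cap V(G_1)$ to a vertex $z_i$. It is a minor of $K$, so it embeds in $\Sigma$. Put $z_i$ and $z_j$ in the same \emph{class} if $Q_i$ and $Q_j$ lie in the same component of $F_0[X_0]$. Then (E3) gives:
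\begin{itemize}
\item[(E4)] Up to isolated vertices, $(F_0/X_0)-A^+$ is obtained from $\bar G$ by identifying each class.
\end{itemize}

Let $\Pi=(\Sigma,\Pcal)$ have one pinch point for each class of size at least two, with one foot for each member. Let it also have one pinch point with $|V(G)|+h$ feet for each $a\in A^+$. Then $\eg(\Sigma)\le\gamma$ and $|\Pcal|\le m^*$, so (ii) holds.

The graph in (E4) embeds in $\Pi$, and it still does after we add $A^+$ with arbitrary incident edges. Indeed, every end of an edge at $a\in A^+$ can be given its own foot, which turns these edges into pendant or isolated edges in $\Sigma$.

\step{Step 4: Finding the minors.}
Let $H\in\Gcal_\Pi$ be non-planar with at most $h$ vertices, and take $L$ from Lemma~\ref{lem:feet}. Delete isolated feet until exactly $h$ feet remain for each $a\in A^+$, and name them after the vertices of $W_a$. Add an isolated vertex $z_i$ for each class of size one.

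If $\Sigma$ is the sphere, then $\Pi$ has a pinch point because $H$ is non-planar, and so $Y\cup W$ has at least two zones. Lemma~\ref{lem:zones} thus gives a $10$-fat model $(B_x)$ of $L$ in $K$, with each $z_i$ rooted at $\Delta_i$ and each $y\in W$ rooted at $\{y\}$.

Add $N_K(\Delta_i)$ to $B_{z_i}$, apply $\sigma$ to all the sets, and take their images in $\bar G$. The vertex $z_i$ lies in its own set and in no other. The preimage in $G_1$ of each new set lies within distance $4$ of the original set. So we have a $1$-fat model of $L$ in $\bar G$.

Let $L_1$ be $L$ with each class identified. By (E4), uniting the sets within each class gives a $1$-fat model of $L_1$ in $(F_0/X_0)-A^+$. Undoing the contractions gives one in $F_0-A^+$. Now add to each set all components of $G-\beta_0$ adjacent to it. The sets become connected in $G$. Two sets that do not touch in $F_0$ receive no common component, so we obtain a $0$-fat model of $L_1$ in $G-A^+$.

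Each $a\in A^+$ has a neighbour in the set of every $y\in W_a$, because $ay\in E(F_0)$. Uniting these sets with $a$ gives a $0$-fat model of $L\ident\Pcal$ in $G$. This proves (iii).

\step{Step 5: Cutting off the cells.}
Let $\beta$ consist of $\widehat U_0$ and all $v\in\beta_0\setminus A$ such that $\tau(v)$ is contained in $G_1$ but not in the interior of a cell of $\overline Y$. Put $X=X_0\cap\beta$ and $F=G\langle\beta\rangle=F_0\langle\beta\rangle$.

By (E1), each component $O$ of $F_0-\beta$ is of one of two kinds.
\begin{itemize}
\item The sets $\tau(v)$, $v\in O$, avoid $G_1=\eta(U_0)$, and $O$ is a component of $F_0-\widehat U_0$.
\item These sets lie inside one cell $D(C)$, so they avoid $\eta(U_C)$, and $O$ is a component of $F_0-\widehat U_C$.
\end{itemize}
In both cases the component of $G-\beta$ containing $O$ is not heavy and has at most $s$ neighbours. All other components of $G-\beta$ are components of $G-\beta_0$. This proves the first assertion of the theorem.

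By (E3), $S$ and its neighbours in $F_0$ lie in $\beta$. Also $X_0=X\cup(\beta_0\setminus\beta)$. So two vertices of $X$ lie in one component of $F[X]$ exactly when they lie in one component of $F_0[X_0]$. Hence (E4) also describes $(F/X)-A^+$, and $F/X\in\Gcal_\Pi$.

\step{Step 6: Bounding the bidimensionality.}
Let $F'=F-\widehat U_0$ and $X'=X\setminus\widehat U_0$, so that $V(F')=S\cup X'$. Obtain $K'$ from $K$ by replacing the interior of each cell by a new vertex adjacent to its whole boundary. For $v\in V(F')$, let $\tau'(v)$ consist of the surviving vertices of $\tau(v)$ and the new vertices of the cells whose boundary meets $\tau(v)$.

These sets are connected in $K'$, and each vertex lies in at most $\gamma w$ of them. If $\tau(v)$ meets a cell, then it meets its boundary. By (E1) and the description of the components $O$ above, adjacent vertices of $F'$ therefore have touching sets.

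Let $Y'$ consist of the new vertices and the surviving vertices of $\bigcup_i\Delta_i^+$. Then $\tau'(v)\subseteq Y'$ for $v\in X'$, while $\tau'(v)=\{v\}$ avoids $Y'$ for $v\in S$. In $K'[Y']$, every vertex is within distance $4$ of the forest of Lemma~\ref{lem:hull}. So $K'[Y']$ has at most $m^*$ components, each of radius at most $w+4$.

Take a model of the $(k\times k)$-grid in $F'$ whose branch sets all meet $X'$. For each branch set $B$, contract each component of $F'[B\cap S]$ into a neighbour $v\in B\cap X'$. Delete the rest of $S$. We obtain a graph $F''$ on $X'$ that still has the grid as a minor. In $K'$, contract each of these components into an adjacent vertex of $\tau'(v)$, and delete the remaining vertices outside $Y'$. We obtain a minor $K''$ of $K'$ on $Y'$ that contains $K'[Y']$. Adjacent vertices of $F''$ have touching sets in $K''$. Hence
\[
k\le\tw(F'')+1\le\gamma w\,(\tw(K'')+1).
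\]
Join a new vertex to a central vertex of each component of $K'[Y']$. This turns $K''$ into a graph of radius at most $w+5$ and Euler genus at most $\gamma+2m^*$. By Proposition~\ref{prop:radius},
\[
k\le k^*:=\gamma w(2\gamma+4m^*+3)(w+6).
\]
Lemma~\ref{lem:delete} now gives $\bidim(F,X)<(s+1)(k^*+1)$, which completes the proof of (i).
\end{proof}

\section{The global structure theorem}\label{sec:global}

\subsection{From local to global}

As noted in \cite{DT,MPTW}, the usual recursion turns the vertices shared with the parent bag into apices, which we cannot afford. We keep the part of the graph that has already been treated connected. Merging the shared vertices then amounts to a contraction, which stays within $\Gcal_\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is connected. Put $\theta=\theta(h)$, $\Theta=2\theta+2$, and $f(h)=(\Theta+2)(\theta+1)$. A \emph{piece} is a non-empty connected set $C$ such that $G-C$ is connected or empty and $|N(C)|\le\Theta$. The set $V(G)$ is a piece.

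Let $C$ be a piece and $Z=N(C)$. Choose $v\in C$, with a neighbour in $Z$ if $Z\ne\emptyset$. Then $P=(V(G)\setminus C)\cup\{v\}$ is connected. For $B\subseteq C\setminus\{v\}$, call the components of $G-P-B$ the \emph{children}. Let $F_B$ be $G[Z\cup\{v\}\cup B]$ with $Z$ and the neighbourhood of each child made cliques. Call $B$ \emph{good} if each child has at most $\Theta$ neighbours and (i)--(iii) hold for $F_B$, for some $X$ and $\Pi$.

\begin{claim}
There is a good set.
\end{claim}

\begin{proof}[Proof of the claim]
If $F_B$ has at most $f(h)$ vertices, then (i)--(iii) hold with $X=V(F_B)$ and the sphere. So $B=\emptyset$ is good if $|Z|<\Theta$. Assume that $|Z|=\Theta$.

If there is a set of at most $\theta$ vertices whose deletion leaves no heavy component, let $\beta$ be such a set. Otherwise take $\beta$, $X$, and $\Pi$ from Theorem~\ref{thm:local}. Put $B=\beta\setminus P$. Each child lies in a component $C^*$ of $G-\beta$, and its neighbours lie in $N(C^*)\cup(C^*\cap Z)\cup\{v\}$. So it has at most $\theta+\Theta/2+1=\Theta$ neighbours. In the first case $F_B$ is small and we are done.

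In the second case, put $F=G\langle\beta\rangle$ and $X_B=Z\cup\{v\}\cup(X\cap B)$. Since $F_B[B]\subseteq F$, Lemma~\ref{lem:delete} gives $\bidim(F_B,X_B)\le f(h)$.

The set $P$ is connected and heavy, so $\beta\cap P$ is non-empty and connected in $F$. The set $Z\cup\{v\}$ is connected in $F_B$. Contract each of these two sets, in its own graph, to a vertex $*$. Both graphs now have vertex set $B\cup\{*\}$. In both, $u\in B$ is adjacent to $*$ exactly when $G$ has a path from $u$ to $P$ with no inner vertex in $\beta$. An edge of $F[B]$ that is missing from $F_B$ comes from a path through $P$, so it joins two neighbours of $*$. Hence $(X\cap B)\cup\{*\}$ has the same components in both graphs. It follows that $F_B/X_B$ is a subgraph of $F/(X\cup(\beta\cap P))$, which is a minor of $F/X\in\Gcal_\Pi$.
\end{proof}

Choose a smallest good set $B$. We show that every child $C'$ is a piece. Otherwise let $O\ne\emptyset$ be the union of the components of $G-C'$ that do not contain $P$. Then $O$ meets $B$. With respect to $B\setminus O$, the set $C'\cup O$ is a child whose neighbours lie in $N(C')$, and the other children are old ones. Moreover, $F_{B\setminus O}=F_B-(B\cap O)$, and the neighbourhood of $B\cap O$ in $F_B$ is a clique. Deleting such a set does not split a component of any induced subgraph, so it preserves (i). Thus $B\setminus O$ is good, a contradiction.

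Give $C$ a node with bag $Z\cup\{v\}\cup B$, and attach to it the nodes constructed recursively for the children. Starting from $V(G)$, this yields a tree decomposition of adhesion at most $\Theta$ whose torsos are the graphs $F_B$.
\end{proof}

\subsection{Pseudosurfaces with one pinch point}

\begin{lemma}\label{lem:contain}
Let $\Pi$ have base $\Sigma$ and at most one pinch point. If $\Pi'=(\Sigma',\Pcal')$ is such that $\Sigma'$ contains $\Sigma$ and $\eg(\Pi')\ge\eg(\Pi)$, then $\Gcal_\Pi\subseteq\Gcal_{\Pi'}$.
\end{lemma}

\begin{proof}
This is clear if $\Pi=\Sigma$. Otherwise let $L$ be embedded in $\Sigma$ with the feet $x_1,\dots,x_m$ as vertices. The surface $\Sigma'$ arises from $\Sigma$ by adding $j=\lfloor(\eg(\Sigma')-\eg(\Sigma))/2\rfloor$ handles, possibly twisted, and at most one crosscap. We may place the ends of the handles and the feet of $\Pi'$ in any faces of $L$.

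A handle lets us join $x_1$ to another $x_i$. A pinch point with $d$ feet lets us add a vertex adjacent to $x_1$ and to $d-1$ other vertices $x_i$. By assumption, $j+\sum_{P\in\Pcal'}(|P|-1)\ge m-1$. So we can connect all the $x_i$ within $\Pi'$, and contracting the connections identifies them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $H$ is planar, add a disjoint copy of $K_5$ to it. The result is still in $\Gcal_\Pi$. Now apply Theorem~\ref{thm:main} with $h=|H|$. Let $X$ and $\Pi'=(\Sigma',\Pcal')$ belong to a torso $G_t$. By (iii), $H\notin\Gcal_{\Pi'}$.

If $\Sigma'$ contains $\Sigma$, then $\eg(\Pi')<\eg(\Pi)$ by Lemma~\ref{lem:contain}. Identifying two vertices raises the Euler genus by at most two. So $G_t/X$ has Euler genus at most $\eg(\Pi')$, and (a) holds.

Otherwise we use that $G_t-X\in\Gcal_{\Pi'}$. This graph embeds in $\Sigma'$ after we delete at most $f(h)$ vertices, one for each pinch point. Adding them to $X$ gives (b). By Lemma~\ref{lem:delete}, the bidimensionality stays below $(f(h)+1)^2$. We may thus take $g(x)=(f(x+5)+1)^2$.
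\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Make the excluded graphs non-planar as above and apply Theorem~\ref{thm:main}. By Lemma~\ref{lem:contain}, every pseudosurface $\Pi'$ that occurs has $\eg(\Pi')<2$. So it is the sphere or the projective plane. If $H'$ is excluded too, then (iii) rules out the projective plane.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $\Pi$ is not the sphere and has at most one pinch point. Let $\Sigma$ be its base and let $P$ be its set of feet, which may be empty.

\begin{lemma}\label{lem:robust}
For all $h$ and $k$ there is a graph $G\in\Gcal_\Pi$ such that every tree decomposition of $G$ has a torso $G_t$ with the following property. If $\bidim(G_t,X)\le k$, then
\begin{itemize}
\item each $H\in\Gcal_\Pi$ with $|H|\le h$ is a minor of every graph in $\Mcal(G_t,X)$, and
\item each $H\in\Gcal_\Sigma$ with $|H|\le h$ is a minor of $G_t-X$.
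\end{itemize}
\end{lemma}

\begin{proof}
Fix a simplicial triangulation of $\Sigma$ in which the feet are vertices. Obtain $K$ by subdividing each face regularly into $p^2$ triangles, and let $G$ be $K$ with the feet identified. We take $p$ large, and ``bounded'' means bounded independently of $p$.

The degrees of $K$ are bounded. For any fixed $w$ and large $p$, each cycle of length $j\le w$ bounds a disk with $O(j^2)$ vertices. These disks form a disk system of order $w$, in which the size of $\overline Y$ is bounded in terms of $|Y|$. For bounded $Y$, the graph $K-\overline Y$ is connected, since every zone has a connected neighbourhood. So deleting a bounded set from $G$ leaves a component that contains all but a bounded number of the vertices.

Take a tree decomposition of $G$. Suppose first that an adhesion set has at least $(k+1)^2+h$ vertices. It is a clique in some torso $G_t$, and fewer than $(k+1)^2$ of its vertices lie in $X$. Then $G_t-X$ contains $K_h$, and we are done. Otherwise direct each tree edge towards the large component, and let $t$ be a sink. The components of $G-V(G_t)$ have at most $c$ vertices, where $c$ is bounded.

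Define $\pi\colon V(K)\to V(G_t)$ by identifying the feet and then sending each such component to one of its neighbours. This map takes connected sets to connected sets. If $\pi(u)=\pi(u')$, then in $K$ the vertices $u$ and $u'$ are within distance $2c$ of each other, or both are within distance $2c$ of $P$. We apply Lemma~\ref{lem:zones} twice with $\phi=2c$. Let $X^\circ\subseteq V(K)$ be $X$ without the pinch vertex.

First we show that $|X^\circ|$ is bounded. If it is large enough, then $X^\circ$ contains $(k+1)^2$ vertices that are far from each other and from $P$. Zones of bounded sets have bounded size. So these vertices and the feet form an $\ell$-stable set whose zones are single vertices, where $\ell$ is the value needed in Lemma~\ref{lem:zones}. Apply that lemma to the grid of side $k+1$, with an extra isolated vertex for each foot. The image of the model under $\pi$ shows that $\bidim(G_t,X)>k$, a contradiction.

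Now let $H\in\Gcal_\Pi$ and take $L$ from Lemma~\ref{lem:feet}. Starting from $X^\circ\cup P$, add small sets that lower the number of zones. For any bounded $\ell$, we reach an $\ell$-stable set $Y$ of bounded size with at most $|X^\circ\cup P|$ zones. For large $p$, the feet lie in distinct zones. Apply Lemma~\ref{lem:zones}, rooting each foot of $L$ at its zone and an extra isolated vertex at every other zone.

Discard the extra vertices and apply $\pi$. The images of the sets of the feet share the pinch vertex, and the images of all other sets avoid $X$. We obtain a model of $H$ in $G_t$ in which at most one branch set meets $X$. Such a model survives all identifications within $X$. If $H\in\Gcal_\Sigma$, we take $L=H$ and root extra isolated vertices at all the zones. The model then avoids $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use three known facts. Euler genus is additive over blocks and components \cite{SB}. Projective graphs have unbounded orientable genus \cite{ABY}. Some graph $H_0$ embeddable in the pinched sphere is not projective \cite[Section 6.1]{MPTW}. We may assume that $H_0$ has a vertex at the pinch point.

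Let $H_1$ be the graph of the barycentric subdivision of a simplicial triangulation of $\Sigma$. Every triangle of $H_1$ is a face. By Euler's formula, any embedding of $H_1$ in a surface of Euler genus at most $\eg(\Sigma)$ has exactly these faces, so that surface is $\Sigma$.

A surface that does not contain $\Sigma$ either differs from $\Sigma$ and has Euler genus at most $\eg(\Sigma)$, or is orientable while $\Sigma$ is not. In both cases some graph of $\Gcal_\Sigma$ does not embed in it.

The class $\Gcal_\Pi$ also contains a graph of Euler genus at least $\eg(\Pi)$. If $P=\emptyset$, take $H_1$. Otherwise take the disjoint union of $H_1$ with $|P|-1$ copies of $H_0$ glued at their pinch vertices. These copies can be drawn in a face of $H_1$, with one common foot and one further foot for each copy.

Given $k$, choose $h$ so large that this graph has at most $h$ vertices, and so does a witness for each of the finitely many surfaces allowed in (b). Take $G$ from Lemma~\ref{lem:robust}. Every tree decomposition of $G$ has a torso in which no set of bidimensionality at most $k$ satisfies (a) or (b). Hence $\id_\Pi^\star(G)>k$.
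\end{proof}

\section{Conclusion and open problems}

We have shown that the structure theorem for the pinched sphere holds with polynomial bounds, and that it extends, with one polynomial, to every pseudosurface with at most one pinch point. Two questions remain open.

The first is the optimal degree. Ours is large, mainly because of Proposition~\ref{prop:gmst}, and we have not determined the best one. Some polynomial growth is necessary: $K_{h-1}$ excludes every graph on $h$ vertices, and $\idpr^\star(K_{h-1})\ge\lfloor\sqrt{h-7}\rfloor$ because $K_7$ is not projective.

The second concerns several pinch points. Theorem~\ref{thm:main} covers this case, but we have no matching lower bound, and identification seems to be too strong an operation there. Let $\Pi$ be the sphere with two pinch points of two feet each. Apex graphs exclude the disjoint union of two copies of $K_5$, which embeds in $\Pi$. Yet a graph embedded in $\Pi$ with vertices at both pinch points becomes an apex graph after a single identification. It would be interesting to find a natural parameter satisfying (A) and (B) for this class.

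\end{document}
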